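\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\nH}{\nabla_H}


\begin{document}

\title[Primitive equations with horizontal dissipation]{A Short Proof of Global Well-posedness for the 3D Primitive Equations with Only Horizontal Viscosity and Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cao, Li and Titi that the 3D primitive equations with only horizontal viscosity and horizontal diffusion are globally well-posed for $H^2$ initial data. An exponential moment of the velocity, used on each horizontal slice, closes the $L^2$ estimate of the first vertical derivatives without any other derivative. A single linear energy inequality then gives the $H^2$ bound. The proof needs no estimate of the $L^\infty$ norm of the velocity, no logarithmic Sobolev embedding inequality, no system version of the Gronwall inequality, and no vanishing viscosity limit.
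\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The primitive equations describe the large-scale motion of the ocean and the atmosphere in hydrostatic balance. When turbulent mixing is retained in the horizontal directions only, they read
\begin{align*}
&\partial_tv+(v\cdot\nH)v+w\partial_zv+\nH p-\Delta_Hv+f_0k\times v=0,\\
&\partial_zp+T=0,\qquad \nH\cdot v+\partial_zw=0,\\
&\partial_tT+v\cdot\nH T+w\partial_zT-\Delta_HT=0.
\end{align*}
Here $v=(v^1,v^2)$ and $w$ are the horizontal and vertical velocities, $T$ is the temperature, $p$ is the pressure, $f_0$ is a constant and $k\times v=(-v^2,v^1)$. The operators $\nH$ and $\Delta_H$ act in $(x,y)$.

With full viscosity and diffusion, global weak solutions go back to Lions, Temam and Wang \cite{LTW}. Global strong solutions were obtained by Cao and Titi \cite{CT07}; see also Kobelkov \cite{Kob} and Kukavica and Ziane \cite{KZ}. The case of full viscosity and partial diffusion is treated in \cite{CT12,CLT14a,CLT14b} and, for physical boundary conditions, by Wang and Ziane \cite{WZ}. Without viscosity, smooth solutions can blow up \cite{CINT,Wong}.

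For the system above, global well-posedness with $H^2$ data is due to Cao, Li and Titi \cite{CLT16}. They prove that $\|v\|_{L^q}$ grows at most like $\sqrt q$, turn this into a bound for $\|v\|_{L^\infty}$ by a logarithmic Sobolev embedding inequality, and close nine coupled energy inequalities by a Gronwall lemma for systems. In \cite{CLT17} they treat data in $H^1\cap L^\infty$ with $\partial_zv_0\in L^m$, $m>2$, by means of an anisotropic logarithmic embedding and a logarithmic Gronwall lemma. Hussein, Saal and Wrona \cite{HSW} adapt this strategy to the velocity equation with lateral Dirichlet conditions, and Saal and Slav\'ik \cite{SS} adapt it to stochastic forcing. All the proofs we know pass through $\|v\|_{L^\infty}$, and therefore have to estimate more of $\nabla v$ than the $L^2$ norm of $\partial_zv$ at the critical step.

The aim of this paper is to prove the theorem of \cite{CLT16} without that detour. We use the same formulation. Let $M=(0,1)^2$ and $\Omega=M\times(-h,h)$. In \cite{CLT16}, the problem in the layer $M\times(-h,0)$ is reduced, by removing a linear temperature profile and reflecting across $z=0$, to the following system in $\Omega$:
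\begin{align}
&\partial_tv+(v\cdot\nH)v+w\partial_zv-\Delta_Hv+f_0k\times v+\nH(p_s-\Theta)=0,\label{eqv}\\
&\nH\cdot\int_{-h}^hv\,dz=0,\label{eqdiv}\\
&\partial_tT+v\cdot\nH T+w\Big(\partial_zT+\frac1h\Big)-\Delta_HT=0,\label{eqT}
\end{align}
where $p_s=p_s(x,y,t)$ and
\begin{equation}\label{wTheta}
w=-\int_{-h}^z\nH\cdot v\,d\xi,\qquad \Theta=\int_{-h}^zT\,d\xi .
\end{equation}
The boundary and initial conditions are
\begin{align}
&v,\ T,\ p_s\text{ are periodic, }v\text{ is even in }z,\ T\text{ is odd in }z,\label{bc}\\
&(v,T)|_{t=0}=(v_0,T_0).\label{ic}
\end{align}

We write $U=(v,T)$, $u=\partial_zv$ and $Z=\partial_zU=(u,\partial_zT)$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, the inner product of $L^2(\Omega)$ is $\langle\cdot,\cdot\rangle$, and $H^s$ is the Sobolev space of periodic functions on $\Omega$. Let $\cH$ be the closed subspace of $L^2(\Omega)^3$ formed by the pairs $(v,T)$ which have the parities in \eqref{bc} and satisfy \eqref{eqdiv} in the sense of periodic distributions.

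\begin{definition}\label{def}
A strong solution of \eqref{eqv}--\eqref{ic} on $(0,\cT)$ is a function $U:[0,\cT]\to\cH$ with $U(0)=U_0:=(v_0,T_0)$ and
\begin{gather*}
U\in L^\infty(0,\cT;H^2)\cap C([0,\cT];H^1),\\
\nH U\in L^2(0,\cT;H^2),\qquad \partial_tU\in L^2(0,\cT;H^1),
\end{gather*}
which satisfies \eqref{eqv} and \eqref{eqT} almost everywhere, for some periodic $p_s$. It is global if this holds for every finite $\cT$.
\end{definition}

\begin{theorem}[Cao, Li and Titi \cite{CLT16}]\label{thm}
For every $U_0\in\cH\cap H^2$, system \eqref{eqv}--\eqref{ic} has a unique global strong solution $U$. It depends continuously on the initial data. More precisely, if $\widetilde U$ is the solution with initial data $\widetilde U_0\in\cH\cap H^2$, then
\begin{equation}\label{cont}
\sup_{0\le t\le\cT}\|\widetilde U-U\|_{H^s}\le K\|\widetilde U_0-U_0\|_2^{1-s/2},\qquad 0\le s<2,
\end{equation}
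where $K$ depends only on $h$, $f_0$ and upper bounds for $\cT$, $\|U_0\|_{H^2}$ and $\|\widetilde U_0\|_{H^2}$.
\end{theorem}

The condition \eqref{eqdiv} on $v_0$ is left implicit in \cite{CLT16}. It is necessary, because strong solutions are continuous in time. The continuous dependence obtained there, through \cite{CLT14b}, is the case $s=0$ of \eqref{cont}.

The heart of the matter is the term $\int_\Omega|v|^2|Z|^2$ in the energy inequality for $\eta=e+\|Z\|_2^2$. We first show that $\phi=e^{a|v|^2}$ stays bounded in $L^6(\Omega)$ for some $a>0$. We then use the pointwise inequality
\[
a|v|^2\le\log\eta+\frac{\phi}{\eta}.
\]
Its first term contributes $\eta\log\eta$, which is harmless. For the second term, the two-dimensional Ladyzhenskaya inequality requires only the $L^2(M)$ norm of $\phi$ on each horizontal slice. One integration in $z$ bounds this norm by a multiple of $\eta^{1/4}$, which the factor $1/\eta$ more than compensates. So the estimate of $\|Z\|_2$ closes by itself. All second derivatives can then be estimated at once, by an inequality which is linear in $\|U\|_{H^2}^2$ and which also gives local existence.

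Several ingredients come from earlier work. The bound on $\phi$ is equivalent to the $\sqrt q$ estimate of \cite{CLT16}, which has a forerunner in the work of Cao and Wu \cite{CW} on the Boussinesq equations. As in \cite{CLT16}, we derive it from an $L^4$ estimate and from the fact that $p_s$ is independent of $z$. Our derivation uses exponential test functions with a free parameter, in the manner of Davies's heat kernel bounds \cite{Dav} and of Herbst's concentration argument. Cutting at a logarithmic level is in the spirit of Yudovich \cite{Yud} and of Brezis and Gallouet \cite{BG}. The uniqueness estimate is essentially that of \cite{CLT14b}, and a Galerkin scheme without vertical viscosity is used in \cite{HSW}. What we believe to be new is the closed estimate of $\|Z\|_2$ and the direct passage from it to $H^2$. No result of these papers is assumed below.

Section \ref{sec2} contains notation and two elementary inequalities. Section \ref{sec3} proves the low order estimates, including the exponential moment. Section \ref{sec4} treats the derivatives, and Section \ref{sec5} completes the proof of Theorem \ref{thm}.

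The letter $C$ denotes constants depending only on $h$ and $f_0$. The letter $K$ denotes constants, at least $1$, which may also depend on upper bounds for $\cT$ and $\|U_0\|_{H^2}$. Both may change from line to line unless they carry a subscript.

\section{Preliminaries}\label{sec2}

We use the norms
\[
\|f\|_*^2=\|f\|_2^2+\|\nH f\|_2^2,\qquad
\|f\|_{r,s}=\big\|\,\|f(\cdot,z)\|_{L^s(M)}\big\|_{L^r(-h,h)} .
\]
Triple products will be estimated by the H\"older inequality in the forms
\[
\int_\Omega|f_1f_2f_3|\le\|f_1\|_{\infty,2}\|f_2\|_{2,4}\|f_3\|_{2,4},\qquad
\int_\Omega|f_1f_2f_3|\le\|f_1\|_{\infty,4}\|f_2\|_2\|f_3\|_{2,4}.
\]

\begin{lemma}\label{lem}
For $1\le s<\infty$, whenever the right-hand sides are finite,
\begin{align}
\|f\|_{2,4}^2&\le C\|f\|_2\|f\|_*,\label{lad}\\
\|f\|_{\infty,s}&\le C\big(\|f\|_{1,s}+\|\partial_zf\|_{1,s}\big).\label{slice}
\end{align}
\end{lemma}

\begin{proof}
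For \eqref{lad}, integrate in $z$ the Ladyzhenskaya inequality $\|f\|_{L^4(M)}^2\le C\|f\|_{L^2(M)}\|f\|_{H^1(M)}$ and apply the Cauchy--Schwarz inequality. For \eqref{slice}, average in $z'$ the inequality $\|f(\cdot,z)\|_{L^s(M)}\le\|f(\cdot,z')\|_{L^s(M)}+\|\partial_zf\|_{1,s}$.
\end{proof}

Let $U=(v,T)\in\cH\cap H^2$, and define $w$ and $\Theta$ by \eqref{wTheta}. Then $w$ is periodic and odd in $z$, $\Theta$ is periodic and even in $z$, and $w=0$ at $z=\pm h$. Set
\begin{gather*}
B_v=v\cdot\nH+w\partial_z,\qquad \cD=\partial_t+B_v-\Delta_H,\\
LU=\big(f_0k\times v-\nH\Theta,\ w/h\big),\qquad N(U)=B_vU+LU.
\end{gather*}
Equations \eqref{eqv} and \eqref{eqT} become
\begin{equation}\label{eqU}
\partial_tU-\Delta_HU+N(U)+(\nH p_s,0)=0,
\end{equation}
and $(\nH p_s,0)$ is orthogonal to $\cH$. The field $(v,w)$ is divergence free and $w=0$ at $z=\pm h$. Hence
\begin{equation}\label{cancel}
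\int_\Omega B_vF=0\quad\text{for all }F\in W^{1,3/2}(\Omega)\text{ periodic in }x\text{ and }y.
\end{equation}
Directly from \eqref{wTheta}, for $m=0,1,2$,
\begin{gather}
\|w\|_{\infty,2}\le C\|\nH v\|_2,\qquad \|\nH w\|_{\infty,4}\le C\|\nH^2v\|_{2,4},\label{wbound}\\
\|w\|_{H^m}+\|LU\|_{H^m}\le C\big(\|U\|_{H^m}+\|\nH U\|_{H^m}\big).\label{Lbound}
\end{gather}
Since $\|fg\|_{H^1}\le C\|f\|_{H^2}\|g\|_{H^1}$, it follows that
\begin{equation}\label{Nbound}
\|N(U)\|_{H^1}\le C\big(1+\|U\|_{H^2}\big)\big(\|U\|_{H^2}+\|\nH U\|_{H^2}\big).
\end{equation}
Thus, for a strong solution, every term of \eqref{eqU} lies in $L^2(0,\cT;H^1)$. Moreover, $U$ is bounded, because $H^2\subset L^\infty$. These two facts justify the chain rules and the integrations by parts applied to strong solutions below.

\section{Low order energy estimates}\label{sec3}

\begin{proposition}\label{low}
Every strong solution on $(0,\cT)$ satisfies:

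(i) $\displaystyle\sup_{0\le t\le\cT}\|U\|_2^2+\int_0^\cT\|U\|_*^2\,dt\le K$;

(ii) $\displaystyle\sup_{0\le t\le\cT}\big(\|T\|_\infty+\|\Theta\|_\infty\big)\le K$;

(iii) $\displaystyle\int_0^\cT\|\nH p_s\|_2^2\,dt\le K$;

(iv) $\displaystyle\sup_{0\le t\le\cT}\int_\Omega e^{|v|^2/K_1}\le K_1$, for some constant $K_1$.
\end{proposition}

\begin{proof}
(i) Test \eqref{eqU} with $U$. By \eqref{cancel} and \eqref{Lbound},
\[
\frac12\frac d{dt}\|U\|_2^2+\|\nH U\|_2^2\le C\|U\|_*\|U\|_2\le\frac12\|U\|_*^2+C\|U\|_2^2,
\]
and the Gronwall inequality applies.

(ii) Let $\theta$ be a scalar function with the regularity of $T$, periodic in $x$ and $y$, and let $g=e^\theta$. Multiplying $\cD\theta$ by $e^{2\theta}$ and using \eqref{cancel}, we find
\begin{equation}\label{expid}
\frac12\frac d{dt}\|g\|_2^2+2\|\nH g\|_2^2=\int_\Omega g^2\,\cD\theta .
\end{equation}
For $\theta=\mu(T+z/h)$ with $\mu\in\mathbb R$, equation \eqref{eqT} says that $\cD\theta=0$. So $\|e^\theta\|_2$ does not increase. Letting $\mu\to\pm\infty$ gives $\|T+z/h\|_\infty\le\|T_0+z/h\|_\infty$, and (ii) follows.

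(iii) Put $E=\|v\|_4^2$, $G=\||v||\nH v|\|_2$ and $S=E+G+\|U\|_*$. Test \eqref{eqv} with $\nH p_s$. The terms $\partial_tv$ and $\Delta_Hv$ drop out by \eqref{eqdiv}, and an integration by parts in $z$ replaces $w\partial_zv$ by $(\nH\cdot v)v$. Therefore
\begin{equation}\label{pressure}
\|\nH p_s\|_2\le C\big(G+\|U\|_*\big).
\end{equation}
Next test \eqref{eqv} with $|v|^2v$. Note that $\||v|^2\|_2=E$ and $\||v|^2\|_*\le2S$. Since $p_s$ is independent of $z$, we have $\|\nH p_s\|_{\infty,2}=(2h)^{-1/2}\|\nH p_s\|_2$. By \eqref{lad}, \eqref{pressure}, (i) and (ii),
\begin{align*}
\frac14\frac d{dt}E^2+G^2
&\le-\int_\Omega\nH p_s\cdot|v|^2v-\int_\Omega\Theta\,\nH\cdot(|v|^2v)\\
&\le\|\nH p_s\|_{\infty,2}\||v|^2\|_{2,4}\|v\|_{2,4}+C\|\Theta\|_\infty\|v\|_2G\\
&\le KS^{3/2}E^{1/2}\|U\|_*^{1/2}+KG\\
&\le\frac12G^2+K\big(1+\|U\|_*^2\big)\big(1+E^2\big).
\end{align*}
The Gronwall inequality and (i) give $\int_0^\cT G^2dt\le K$. Now (iii) follows from \eqref{pressure}.

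(iv) Let $\lambda(t)\in\mathbb R^2$ solve $\lambda'=-f_0k\times\lambda$. Then $|\lambda|$ is constant, and the Coriolis term cancels in the equation for $\theta=\lambda\cdot v$:
\[
\cD\theta=-\lambda\cdot\nH p_s+\lambda\cdot\nH\Theta .
\]
With $g=e^{\lambda\cdot v}$, identity \eqref{expid}, inequality \eqref{lad} and (ii) give
\begin{align*}
\frac12\frac d{dt}\|g\|_2^2+2\|\nH g\|_2^2
&=-\int_\Omega g^2\,\lambda\cdot\nH p_s-2\int_\Omega\Theta g\,\lambda\cdot\nH g\\
&\le|\lambda|\,\|\nH p_s\|_{\infty,2}\|g\|_{2,4}^2+K|\lambda|\,\|g\|_2\|\nH g\|_2\\
&\le\|g\|_*^2+K|\lambda|^2\big(1+\|\nH p_s\|_2^2\big)\|g\|_2^2 .
\end{align*}
Initially $\|g\|_2^2\le2h\,e^{2|\lambda|\|v_0\|_\infty}\le Ke^{|\lambda|^2}$, and the value of $\lambda$ at any one time can be prescribed freely. By (iii) and the Gronwall inequality, there is thus a constant $K_0$ such that
\[
\int_\Omega e^{2\lambda\cdot v(t)}\le K_0e^{K_0|\lambda|^2}\qquad\text{for all }\lambda\in\mathbb R^2,\ t\in[0,\cT].
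\]
Multiply by $e^{-2K_0|\lambda|^2}$ and integrate over $\lambda\in\mathbb R^2$. The two Gaussian integrals give
\[
\frac{\pi}{2K_0}\int_\Omega e^{|v|^2/(2K_0)}\le\pi,
\]
which is (iv) with $K_1=2K_0$.
\end{proof}

\section{High order energy inequalities}\label{sec4}

We begin with the first vertical derivatives. This is the key step.

\begin{proposition}\label{vert}
Every strong solution on $(0,\cT)$ satisfies
\[
\sup_{0\le t\le\cT}\|Z\|_2^2+\int_0^\cT\|\nH Z\|_2^2\,dt\le K .
\]
\end{proposition}

\begin{proof}
Differentiating \eqref{eqU} in $z$ removes the pressure:
\[
\cD Z=(\nH\cdot v)Z-(u\cdot\nH)U+\big(\nH T-f_0k\times u,\ h^{-1}\nH\cdot v\big).
\]
Test with $Z$. The Coriolis term vanishes. In each remaining term on the right, integrate by parts to take the horizontal derivative off $U$. This gives
\[
\frac12\frac d{dt}\|Z\|_2^2+\|\nH Z\|_2^2\le C\int_\Omega|U|\,(1+|Z|)\,|\nH Z| .
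\]
Let $\eta(t)=e+\|Z\|_2^2$. By the Young inequality and Proposition \ref{low} (i) and (ii),
\begin{equation}\label{eta}
\eta'+\|\nH Z\|_2^2\le K\eta+C\int_\Omega|v|^2|Z|^2 .
\end{equation}

Put $\phi=e^{|v|^2/(6K_1)}$, so that $\|\phi\|_6\le K$ by Proposition \ref{low} (iv). Since $|v|\le K\phi$, we have $|\partial_z(\phi^2)|\le K\phi^3|u|$. Hence \eqref{slice}, with $s=1$, yields
\begin{equation}\label{phislice}
\|\phi\|_{\infty,2}^2=\|\phi^2\|_{\infty,1}\le C\|\phi\|_2^2+K\|\phi\|_6^3\|u\|_2\le K\eta^{1/2}.
\end{equation}
On the other hand, $\log(\phi/\eta)\le\phi/\eta$, and so
\[
|v|^2=6K_1\log\phi\le6K_1\Big(\log\eta+\frac\phi\eta\Big).
\]
By \eqref{lad}, \eqref{phislice} and $\|Z\|_2\le\eta^{1/2}$,
\begin{align*}
\int_\Omega|v|^2|Z|^2&\le K\eta\log\eta+\frac K\eta\|\phi\|_{\infty,2}\|Z\|_2\|Z\|_*\\
&\le K\eta\log\eta+K\|Z\|_* .
\end{align*}
Inserting this in \eqref{eta} and using the Young inequality, we arrive at
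\[
\eta'+\frac12\|\nH Z\|_2^2\le K\eta\log\eta .
\]
Thus $(\log\log\eta)'\le K$, and $\eta\le K$ on $[0,\cT]$. Integrating the last displayed inequality in time bounds $\int_0^\cT\|\nH Z\|_2^2dt$.
\end{proof}

\begin{remark}
The constants in Propositions \ref{low} and \ref{vert} depend on the initial data only through $\|U_0\|_\infty$ and $\|\partial_zU_0\|_2$.
\end{remark}

The remaining estimates are linear, with the coefficient
\[
\Phi(U)=1+\|\nH U\|_2^2+\|\nH Z\|_2^2+\|Z\|_2^2\|Z\|_*^2 .
\]
Propositions \ref{low} (i) and \ref{vert} show that every strong solution on $(0,\cT)$ satisfies
\begin{equation}\label{Phiint}
\int_0^\cT\Phi(U)\,dt\le K_2 .
\end{equation}
By Lemma \ref{lem},
\begin{equation}\label{Phictrl}
\|\nH U\|_{\infty,2}+\|\nH Z\|_2\le C\Phi(U)^{1/2},\qquad \|Z\|_{2,4}\le C\Phi(U)^{1/4}.
\end{equation}
Let $A=1-\Delta$, where $\Delta=\Delta_H+\partial_z^2$. By periodicity, $\|AU\|_2$ is equivalent to $\|U\|_{H^2}$, and $\|AU\|_*$ is equivalent to $\|U\|_{H^2}+\|\nH U\|_{H^2}$.

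\begin{proposition}\label{high}
(i) If $U\in\cH$ is a trigonometric polynomial, then
\[
|\langle AN(U),AU\rangle|\le\frac12\|AU\|_*^2+C\Phi(U)\|AU\|_2^2 .
\]

(ii) If $U,\widetilde U\in\cH\cap H^2$ and $V=\widetilde U-U$, then
\[
|\langle N(\widetilde U)-N(U),V\rangle|\le\frac12\|V\|_*^2+C\Phi(U)\|V\|_2^2 .
\]
\end{proposition}

\begin{proof}
Write $\Phi=\Phi(U)$. Let $(X,Y)=(\|AU\|_2,\|AU\|_*)$ in case (i), and let $(X,Y)=(\|V\|_2,\|V\|_*)$ in case (ii). By the Young inequality, it suffices to bound each left-hand side by
\begin{equation}\label{target}
C\big(\Phi^{1/2}XY+\Phi^{1/4}X^{1/2}Y^{3/2}\big).
\end{equation}
In both cases the operator $L$ contributes at most $CXY$, by \eqref{Lbound}.

(i) We have $AB_vU=B_vAU-\mathcal R$, where, with $j$ running over $x,y,z$,
\[
\mathcal R=(\Delta v\cdot\nH)U+(\Delta w)Z+2\sum_j\big[(\partial_jv\cdot\nH)\partial_jU+(\partial_jw)\partial_jZ\big].
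\]
By \eqref{cancel}, $\langle B_vAU,AU\rangle=0$. Separating $j=x,y$ from $j=z$, and using $\partial_zw=-\nH\cdot v$, we see that
\[
|\mathcal R|\le C\Big(|\nH U||\nabla^2U|+|\nH w||\nH Z|+\big(|\Delta w|+|\nH Z|\big)|Z|\Big).
\]
From \eqref{lad} and \eqref{wbound},
\[
\|AU\|_{2,4}+\|\nabla^2U\|_{2,4}+\|\nH w\|_{\infty,4}\le CX^{1/2}Y^{1/2}.
\]
From \eqref{slice}, \eqref{Lbound} and $\partial_z\Delta w=-\nH\cdot\Delta v$,
\[
\|\Delta w\|_{\infty,2}+\|\nH Z\|_{\infty,2}\le CY .
\]
The H\"older inequality gives
\begin{align*}
|\langle\mathcal R,AU\rangle|\le C\Big(&\|\nH U\|_{\infty,2}\|\nabla^2U\|_{2,4}+\|\nH w\|_{\infty,4}\|\nH Z\|_2\\
&+\big(\|\Delta w\|_{\infty,2}+\|\nH Z\|_{\infty,2}\big)\|Z\|_{2,4}\Big)\|AU\|_{2,4},
\end{align*}
and by \eqref{Phictrl} this is at most \eqref{target}.

(ii) We have $N(\widetilde U)-N(U)=B_{\widetilde v}V+B_{\widetilde v-v}U+LV$, and $\langle B_{\widetilde v}V,V\rangle=0$ by \eqref{cancel}. Furthermore,
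\[
|\langle B_{\widetilde v-v}U,V\rangle|\le\|\nH U\|_{\infty,2}\|V\|_{2,4}^2+\|\widetilde w-w\|_{\infty,2}\|Z\|_{2,4}\|V\|_{2,4}.
\]
By \eqref{lad}, \eqref{wbound} and \eqref{Phictrl}, this is at most \eqref{target}.
\end{proof}

\section{A priori $H^2$ estimates and global well-posedness}\label{sec5}

We construct a local solution together with its $H^2$ estimate.

\begin{proposition}\label{local}
For every $R\ge0$ there is $\tau=\tau(R,h,f_0)>0$ with the following property. If $U_0\in\cH\cap H^2$ and $\|AU_0\|_2\le R$, then there is a strong solution on $(0,\tau)$ such that
\begin{equation}\label{H2}
\|AU(t)\|_2^2\le\|AU_0\|_2^2\exp\Big(C_0\int_0^t\Phi(U)\,dt'\Big)\qquad\text{for all }t\in[0,\tau].
\end{equation}
\end{proposition}

\begin{proof}
Let $\cH_n$ be the space of trigonometric polynomials in $\cH$ of degree at most $n$, and let $P_n$ be the $L^2$-orthogonal projection onto $\cH_n$. The space $\cH_n$ is invariant under $A$ and $\Delta_H$. Hence $P_n$ commutes with $A$ and is bounded on $H^1$, uniformly in $n$. On $\cH$ it is the truncation of the Fourier series, so $\bigcup_n\cH_n$ is dense in $\cH$. Solve in $\cH_n$ the ordinary differential equation
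\[
\partial_tU_n-\Delta_HU_n+P_nN(U_n)=0,\qquad U_n(0)=P_nU_0 .
\]
Testing with $A^2U_n\in\cH_n$ and using Proposition \ref{high} (i), we obtain
\begin{equation}\label{gal}
\frac d{dt}\|AU_n\|_2^2+\|AU_n\|_*^2\le C_0\Phi(U_n)\|AU_n\|_2^2 .
\end{equation}
The right-hand side is at most $C(1+\|AU_n\|_2^2)^3$. So there is $\tau>0$, depending only on $R$, $h$ and $f_0$, such that all the $U_n$ exist on $[0,\tau]$, with $U_n$ bounded in $L^\infty(0,\tau;H^2)$ and $\nH U_n$ bounded in $L^2(0,\tau;H^2)$. By \eqref{Nbound}, $\partial_tU_n$ is bounded in $L^2(0,\tau;H^1)$.

By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $C([0,\tau];H^1)$ to some $U$. The limit takes values in $\cH$, satisfies $U(0)=U_0$, and inherits the three bounds above. The interpolation inequality
\[
\|\nH(U_n-U)\|_{H^1}^2\le C\|U_n-U\|_{H^1}\|\nH(U_n-U)\|_{H^2}
\]
shows that $\nH U_n\to\nH U$ in $L^2(0,\tau;H^1)$. Consequently
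\[
N(U_n)\to N(U)\ \text{ in }L^1(\Omega\times(0,\tau)),\qquad
\Phi(U_n)\to\Phi(U)\ \text{ in }L^1(0,\tau).
\]
Applying the Gronwall inequality to \eqref{gal}, and then weak lower semicontinuity in $H^2$ at each fixed time, we obtain \eqref{H2}.

It remains to recover the pressure. By \eqref{Nbound}, $F=\partial_tU-\Delta_HU+N(U)$ belongs to $L^2(0,\tau;H^1)$. Passing to the limit against fixed elements of $\bigcup_n\cH_n$ shows that $F(t)\perp\cH$ for almost every $t$. Let $\bar F(x,y,t)$ be the vertical average of the first two components of $F$. Since $F$ has the same parities as $U$, the difference $F-(\bar F,0)$ lies in $\cH$. It is orthogonal both to $F$ and to $(\bar F,0)$, so it vanishes. Then $\bar F$ is orthogonal to all periodic divergence-free fields on $M$, and therefore $\bar F=-\nH p_s$ for a periodic $p_s$. This is \eqref{eqU}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm}}]
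Fix $\cT>0$. The bound \eqref{Phiint} holds, with the same $K_2$, for every strong solution with initial data $U_0$ on an interval $(0,t)$ with $t\le\cT$. Set
\[
R^2=\|AU_0\|_2^2\,e^{C_0K_2},
\]
and let $\tau$ be given by Proposition \ref{local}. We apply that proposition successively at the times $0,\tau,2\tau,\dots$. The pieces join continuously in $H^1$, and so they form a strong solution. Suppose that it has been constructed on $[0,j\tau]$. Multiplying the inequalities \eqref{H2} for the successive pieces, we obtain
\[
\|AU(t)\|_2^2\le\|AU_0\|_2^2\exp\Big(C_0\int_0^t\Phi(U)\,dt'\Big)\le R^2,\qquad 0\le t\le\min\{j\tau,\cT\}.
\]
If $j\tau<\cT$, the next step is therefore possible. After finitely many steps we have a strong solution on $(0,\cT)$ with $\sup_{[0,\cT]}\|U\|_{H^2}\le K$.

Now let $U$ and $\widetilde U$ be any two strong solutions on $(0,\cT)$, and let $V=\widetilde U-U$. Test the difference of their equations with $V$. By Proposition \ref{high} (ii),
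\[
\frac d{dt}\|V\|_2^2+\|V\|_*^2\le C\Phi(U)\|V\|_2^2 .
\]
The Gronwall inequality and \eqref{Phiint} give
\[
\sup_{0\le t\le\cT}\|V\|_2^2+\int_0^\cT\|\nH V\|_2^2\,dt\le K\|V(0)\|_2^2 .
\]
This proves uniqueness. Since $\cT$ is arbitrary, the solution is global. Finally, \eqref{cont} follows from the last estimate, the $H^2$ bounds for $U$ and $\widetilde U$, and the inequality $\|V\|_{H^s}\le C\|V\|_2^{1-s/2}\|V\|_{H^2}^{s/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} H.~Brezis and T.~Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{CINT} C.~Cao, S.~Ibrahim, K.~Nakanishi and E.~S.~Titi, \emph{Finite-time blowup for the inviscid primitive equations of oceanic and atmospheric dynamics}, Comm. Math. Phys. \textbf{337} (2015), 473--482.

\bibitem{CLT14a} C.~Cao, J.~Li and E.~S.~Titi, \emph{Local and global well-posedness of strong solutions to the 3D primitive equations with vertical eddy diffusivity}, Arch. Ration. Mech. Anal. \textbf{214} (2014), 35--76.

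\bibitem{CLT14b} C.~Cao, J.~Li and E.~S.~Titi, \emph{Global well-posedness of strong solutions to the 3D primitive equations with horizontal eddy diffusivity}, J. Differential Equations \textbf{257} (2014), 4108--4132.

\bibitem{CLT16} C.~Cao, J.~Li and E.~S.~Titi, \emph{Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion}, Comm. Pure Appl. Math. \textbf{69} (2016), 1492--1531; arXiv:1406.1995.

\bibitem{CLT17} C.~Cao, J.~Li and E.~S.~Titi, \emph{Strong solutions to the 3D primitive equations with only horizontal dissipation: near $H^1$ initial data}, J. Funct. Anal. \textbf{272} (2017), 4606--4641.

\bibitem{CT07} C.~Cao and E.~S.~Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. \textbf{166} (2007), 245--267.

\bibitem{CT12} C.~Cao and E.~S.~Titi, \emph{Global well-posedness of the 3D primitive equations with partial vertical turbulence mixing heat diffusion}, Comm. Math. Phys. \textbf{310} (2012), 537--568.

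\bibitem{CW} C.~Cao and J.~Wu, \emph{Global regularity for the two-dimensional anisotropic Boussinesq equations with vertical dissipation}, Arch. Ration. Mech. Anal. \textbf{208} (2013), 985--1004.

\bibitem{Dav} E.~B.~Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem{HSW} A.~Hussein, M.~Saal and M.~Wrona, \emph{Primitive equations with horizontal viscosity: the initial value and the time-periodic problem for physical boundary conditions}, Discrete Contin. Dyn. Syst. \textbf{41} (2021); arXiv:1902.03186.

\bibitem{Kob} G.~M.~Kobelkov, \emph{Existence of a solution ``in the large'' for the 3D large-scale ocean dynamics equations}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006), 283--286.

\bibitem{KZ} I.~Kukavica and M.~Ziane, \emph{On the regularity of the primitive equations of the ocean}, Nonlinearity \textbf{20} (2007), 2739--2753.

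\bibitem{LTW} J.-L.~Lions, R.~Temam and S.~Wang, \emph{On the equations of the large-scale ocean}, Nonlinearity \textbf{5} (1992), 1007--1053.

\bibitem{SS} M.~Saal and J.~Slav\'ik, \emph{Stochastic primitive equations with horizontal viscosity and diffusivity}, arXiv:2109.14568.

\bibitem{WZ} Q.~Wang and M.~Ziane, \emph{Global well-posedness and persistence of $H^2$ regularity for the three-dimensional primitive equations with horizontal and topography-adapted thermal diffusion}, arXiv:2610.14555.

\bibitem{Wong} T.~K.~Wong, \emph{Blowup of solutions of the hydrostatic Euler equations}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1119--1125.

\bibitem{Yud} V.~I.~Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. \textbf{3} (1963), 1407--1456.

\end{thebibliography}

\end{document}
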